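\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mu}{M_{\rm ubt}}
\newcommand{\wo}[1]{\textsf{#1}}
\newcommand{\NR}[1]{N\!R^6_{#1}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title{Reduced Costs and the Monotone Upper Bound Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Can a monotone path visit all vertices of a $d$-polytope that has $d+3$
facets and as many vertices as the Upper Bound Theorem allows? The main
theorem of Pfeifle and Ziegler (2003) says that it can for $d=4$ and $d=5$,
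but not for $d=6$. We prove the parts of their theorem for $d=4$ and $d=5$
without a computer. We also replace all their non-realizability arguments,
for $d=4$ and $d=6$, by one short lemma on the signs of the reduced costs at
three vertices.

This falls short of the full theorem: the inequality $M(6,9)<30$ still
depends on their computer enumeration for $d=6$. We show that one of the six
orders listed as its output violates the Holt--Klee conditions.
\end{abstract}

\section{Introduction}

A run of the simplex algorithm traces an edge-path along which a linear
function increases. In 1965 Klee \cite{Klee} asked for the largest number
$M(d,n)$ of vertices on such a path in a $d$-polytope with $n$ facets. By
McMullen's Upper Bound Theorem \cite{McM}, the whole polytope has at most
$\Mu(d,n)$ vertices, the number attained by the polar $C_d(n)^\Delta$ of a
cyclic polytope. This leads to the following question
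\cite[Problems 3.11*, 8.41*]{Zie}.

\medskip\noindent
\textbf{The Monotone Upper Bound Problem.}
\emph{For which $d$ and $n$ is $M(d,n)=\Mu(d,n)$?}
\medskip

\noindent
Equality holds for $n\le d+2$ (G\"artner et al.\ \cite{GSTVW}) and for
$d\le4$ (Pfeifle \cite{Pf}). Pfeifle and Ziegler \cite{PZ} treated $n=d+3$
for $d=4,5,6$. They enumerated by computer the combinatorial candidates for a
monotone path through all vertices, the \emph{Hamilton HK AOFs} defined
below. They realized some candidates by a randomized search among extended
Gale diagrams, and excluded others by determinant identities and
machine-found Farkas certificates.

We keep their combinatorial model and replace the tools:
\begin{itemize}
\item For $d=4$, the Holt--Klee conditions on facets reduce to a rule about
  triangles. The enumeration then fits into a table that can be checked by
  hand.
\item Each realization is given by at most six non-zero integer vectors in
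  the plane.
\item Non-realizability is read off from the edge directions at three
  vertices. No Gale diagram, determinant or Farkas lemma is needed for this.
\end{itemize}
Here is what we prove.

\begin{maintheorem}
Let $d\ge2$ and $n=d+3$. A $d$-polytope with $n$ facets and $\Mu(d,n)$
vertices is simple and dual-to-neighborly, and for even $d$ it is
dual-to-cyclic.
\begin{description}
\item[\boldmath$d=4$:] The Hamilton HK AOFs of $C_4(7)^\Delta$ form seven
  equivalence classes, of which exactly four are realizable. Hence
  $M(4,7)=14$, and non-realizable HK AOFs exist for $d=4$, $n=7$. They do not
  exist for $d\le3$, nor for $d=4$ and $n\le6$.
\item[\boldmath$d=5$:] There are two simple dual-to-neighborly types, and
  $C_5(8)^\Delta$ has a realizable Hamilton HK AOF. Hence $M(5,8)=20$.
\item[\boldmath$d=6$:] None of the six orders on $C_6(9)^\Delta$ listed in
  {\upshape\cite[Fig.~2]{PZ}} is realizable. Hence $M(6,9)<30$, provided that
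  this list represents every class of Hamilton HK AOFs.
\end{description}
\end{maintheorem}

\noindent
\textbf{What is not proved here.} The theorem of \cite{PZ} also asserts that
$C_6(9)^\Delta$ has exactly six classes of Hamilton HK AOFs, and it concludes
$M(6,9)<30$ with no proviso. Both statements rest on the computer enumeration
\cite[Prop.~2.2(c)]{PZ}, which we have neither replaced nor repeated. The
number six needs to be re-examined, since the sixth listed order is not a
Holt--Klee orientation (Proposition~\ref{prop:six}). A superfluous entry would
do no harm to the inequality, which requires only that no class is missing.

\section{The combinatorial model}

The statements on combinatorial types are classical, and we quote them as
\cite{PZ} does. Equality in the Upper Bound Theorem forces a polytope to be
simplicial and neighborly \cite{McM}. A neighborly $d$-polytope with $d+3$
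vertices is cyclic if $d$ is even \cite[Chaps.~6, 7]{Gr}. There are exactly
two types of simplicial neighborly $5$-polytopes with $8$ vertices \cite{AM}.

Label the facets of $C_d(d+3)^\Delta$ by $0,\dots,n-1$, and identify each
vertex with the set of the three facets that miss it. By Gale's evenness
criterion the vertices are the triples
\[
  ijk \quad\text{with}\quad i<j<k \quad\text{and}\quad j-i,\ k-j \text{ odd}.
\]
For even $d$ we read labels modulo $n$; the maps $w\mapsto\pm w+c$ are then
symmetries. The faces are obtained by taking all vertices contained in a given
set of labels. If $p$ is a vertex and $w\notin p$, then $p\cup\{w\}$ contains
exactly one further vertex $p^w$. These are the $d$ neighbors of~$p$.

\begin{definition}
Order the vertices linearly, and direct each edge towards its later end.
\begin{enumerate}
\item[(a)] The order is an \emph{abstract objective function (AOF)} if every
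  non-empty face has a unique source. Equivalently, every non-empty face has a
  unique sink \cite{Kal,JKK}.
\item[(b)] An AOF is \emph{Holt--Klee (HK)} if each face of dimension $k\ge3$
  contains $k$ internally disjoint directed paths from its source to its sink.
\item[(c)] It is \emph{Hamilton} if consecutive vertices are adjacent, and
  \emph{realizable} if its edge directions are induced by a linear function on
  some polytope of the given combinatorial type.
\end{enumerate}
Orders are \emph{equivalent} if they agree up to symmetry and reversal.
\end{definition}

A linear function with distinct values at the vertices induces an HK AOF
(Holt and Klee \cite{HK}). A Hamilton order is determined by its edge
directions. We record the directions at a vertex $p$ by the signs
\[
 \sigma_p(w)=
 \begin{cases}
   0 & \text{if } w\in p,\\
   + & \text{if } p<p^w,\\
   - & \text{if } p^w<p,
 \end{cases}
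 \qquad\text{and we put}\quad R(p)=\{w:\sigma_p(w)=-\}.
\]
The first lemma is the usual criterion for a shelling.

\begin{lemma}\label{lem:shell}
An order is an AOF if and only if $R(p)\cap q\ne\emptyset$ whenever $q<p$.
\end{lemma}

\begin{proof}
The vertex $p$ is a source of the face given by a set $S\supseteq p$ if and
only if $S\cap R(p)=\emptyset$. So $p$ is a source of a face containing an
earlier vertex $q$ if and only if $q\cap R(p)=\emptyset$. The first vertex of
a face is always a source.
\end{proof}

We name the vertices of $C_4(7)^\Delta$ as follows.
\[
\begin{array}{ccccccc|ccccccc}
\wo A&\wo B&\wo C&\wo D&\wo E&\wo F&\wo G&
\wo a&\wo b&\wo c&\wo d&\wo e&\wo f&\wo g\\
016&012&123&234&345&456&056&014&125&236&034&145&256&036
\end{array}
\]
The graph is the union of the triangles \wo{AaB}, \wo{BbC}, \wo{CcD},
\wo{DdE}, \wo{EeF}, \wo{FfG}, \wo{GgA} and the cycle \wo{adgcfbe}. Each
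triangle uses five labels and leaves two \emph{outer} labels. For
\wo A, \wo a, \wo B the outer label $3$ leads to \wo g, \wo d, \wo C, and the
outer label $5$ leads to \wo G, \wo e, \wo b. The shift $w\mapsto w+1$
advances each letter by one. The graph of each facet arises from $K_4$ by
replacing two vertices by triangles.

For a prism, the obstruction in the next lemma is the ``double twist'' of
Felsner, G\"artner and Tschirschnitz \cite{FGT}.

\begin{lemma}\label{lem:tri}
An AOF of $C_4(7)^\Delta$ is HK on all facets if and only if there is no
triangle $x<y<z$ with an outer label $w$ such that
$\sigma_x(w)=\sigma_z(w)\ne\sigma_y(w)$.
\end{lemma}

\begin{proof}
The triangle and $w$ span a facet. Suppose that the signs at $x,y,z$ are
$+,-,+$. In this facet $x$ is the source, $z$ is not the sink, and the only
edge out of $y$ leads to $z$. So paths starting with $xy$ and with $xz$ meet
in $z$, and HK fails. The case $-,+,-$ follows by reversal.

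Conversely, consider a facet in which neither triangle has alternating signs.
If one triangle has signs $+,+,-$, then $x$ is the source and $z$ is the sink.
We take the paths $xz$, $xyz$ and any maximal directed path starting with
$xx^w$; the last one avoids $y$, which can only be entered from $x$. The case
$+,-,-$ follows by reversal.

Otherwise, in each triangle all signs $-$ precede all signs $+$, so every
entering edge can be continued through the triangle to every leaving edge.
Contracting both triangles therefore gives an acyclic orientation of $K_4$.
This has three disjoint paths from source to sink, and they lift to the facet.
\end{proof}

\begin{proposition}\label{prop:enum}
Up to equivalence there are exactly seven Hamilton AOFs of $C_4(7)^\Delta$
that are HK on all facets:
\[
\begin{array}{ll}
R_1=\wo{BadDCcgAGfFEeb},\qquad & N_1=\wo{BaAGgcCDdEeFfb},\\
R_2=\wo{adDCcgAGfFEebB}, & N_2=\wo{BaAgGfFeEdDcCb},\\
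R_3=\wo{adDcgAGfFEebCB}, & N_3=\wo{aBAgGfFeEdDcCb}.\\
R_4=\wo{dDcgAGfFEebCBa},
\end{array}
\]
All seven are HK.
\end{proposition}

\begin{proof}
By symmetry the path starts with \wo{BA}, \wo{Ba}, \wo{aB} or \wo{ad}. We
extend it by one neighbor at a time. The signs at a vertex are known as soon
as it is written, since all unwritten vertices come later. By
Lemmas~\ref{lem:shell} and~\ref{lem:tri} we must obey three rules.
\begin{itemize}
\item[(S)] The set $R(p)$ of the new vertex $p$ meets all earlier vertices.
\item[(T)] If the first two vertices $x<y$ of a triangle have different signs
  at an outer label $w$, then its third vertex $z$ must get
  $\sigma_z(w)=\sigma_y(w)$. This decides which of $z$, $z^w$ comes first, and
  the other one may not be written before it.
\item[(U)] If (T) puts $z$ before both of its neighbors outside the triangle,
  then $z$ follows $y$ immediately, as it could not be reached later.
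\end{itemize}
For example, in \wo{BAadDCcg} the label $4$ has sign $+$ at \wo A and sign $-$
at \wo g. So \wo F must precede \wo G, and the word cannot be continued.

Table~\ref{tab:words} lists all maximal words that obey the rules. To verify
it, one tests at each initial segment the at most three unwritten neighbors of
the last letter. Fourteen words are complete, and by the two lemmas these are
AOFs that are HK on all facets.

The seven orders of the proposition occur in the table, $R_4$ in reverse. They
and their reverses show fourteen different patterns of capital and small
letters. Symmetries preserve these patterns, because the capitals are the
vertices that lie in two triangles. Hence the seven orders are pairwise
inequivalent and account for all fourteen complete words.

It remains to find four disjoint paths in the whole polytope. For $N_1$ and
$N_2$ take \wo{Bb}, \wo{BCb}, \wo{Baeb}, \wo{BAGfb}. For $N_3$ take \wo{aBb},
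\wo{aeb}, \wo{aAGfb}, \wo{adDCb}. The orders $R_i$ are HK because they are
realizable (Proposition~\ref{prop:real}).
\end{proof}

\begin{table}[htbp]
\centering\footnotesize\sffamily
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|P{.83\linewidth}}
BAad & DCcg, DEebC, DEeFGg, DEeFGfb, EDCcg, Eeb, EeFGg, EeFGfb, gcCD, gcDC\\
BAae & bfFG, bfGF, bfGgc, bfGgd, EdDCb, EdDCcg, Edg, EFGfb, FEdDCb,
       \textbf{FEdDCcgGfb}, FEdgG, FGfb\\
BAG  & Ffbea, fF, fb, gcCDda, gcCDdEFf, gcfbC\\
BAg  & GFfbea, GFfcCbea, GFfcCDda, GFfcCDdE, GFfcCDEd, GfF, cCDda, cCDdE\\
\hline
BaAGg& \textbf{cCDdEeFfb}, cCDdEFe, cCDdEFf, cfbC, dDEeF, dDEebC, dDEFe,
       dEDCcfF, dEDcC, dEDcfF\\
BaAgG& Ffbe, FfcCbe, FfcCDdE, fFeb, \textbf{fFeEdDcCb}\\
Bad  & \textbf{DCcgAGfFEeb}, DEebC, DEeF, EDCcgAGfF, EDCcgAGFe, EDCcgAGFf,
       Eeb, EeF\\
Bae  & bfFGAgc, EdDCb, EdDCcgA, EF, FEdDCb, \textbf{FEdDCcgAGfb}\\
\hline
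aBAGg& cCDdEFf, cfbC, dDEeF, dDEebC, dDEFe, dEDCbe, dEDCcfF, dEDCcfb, dEDcC,
       dEDcfF\\
aBAgG& Ffbe, FfcCbe, FfcCDdE, fFeb, \textbf{fFeEdDcCb}\\
aBC  & \textbf{beEFfGAgcDd}, beEFfGAgd, beEFfcD, beFEdD, beFEDd, bfc, DdE, Dc,
       cDdgAGfb, cDdE\\
aBb  & CDcf, CcDdgAGf, \textbf{CcDdEeFfGAg}, \textbf{CcDdEeFfGgA},
       \textbf{eEFfGAgcCDd}, eEFfGAgd, eFEd, f\\
\hline
adD  & CBb, CcgAB, \textbf{CcgAGfFEebB}, cCBbf, \textbf{cgAGfFEebCB}, EebBC,
       EebCB, EeFfGAgc, EeFfGgA, EeFfGgc, EeFGfbBA, \textbf{EeFGfbBCcgA},
       EeFGfbCB, EeFGfbCcg, EeFGfcg\\
adE  & DCcgAB, DCcgAGfF, DCcgAGFe, DCcgAGFf, DcCBbe, DcCBbf, ebB,
       \textbf{eFfGAgcDCbB}, eFfGgA, eFfGgcDCb, eFGfbBA\\
adg  & AGFfcDCBb, AGFfcDE, AGfFEeb, AGfFeE, AGfFeb, cDCBA, cDCBbf
\end{tabular}
\caption{The maximal words that obey (S), (T) and (U). Each consists of the
beginning on the left and one of the endings on the right. Complete words are
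in bold.}
\label{tab:words}
\end{table}

\section{Coordinates}

The following instance of Gale duality supplies all the polytopes we need.

\begin{lemma}\label{lem:cone}
Let $v_0,\dots,v_{n-1}\in\R^2$, and suppose that for every vertex $ijk$ the
vector
\[
   u_{ijk}=(k-j)\,v_i+(k-i)\,v_j+(j-i)\,v_k
\]
has positive first coordinate. Then there is a linear function on a
realization of $C_d(d+3)^\Delta$ whose value at each vertex $ijk$ is the slope
of $u_{ijk}$.
\end{lemma}

\begin{proof}
Consider the pointed cone
\[
  K=\Big\{x\in\R^n_{\ge0}:\ \sum_w(-1)^w x_w=\sum_w(-1)^w\,w\,x_w=0\Big\}.
\]
Any two of the vectors $(-1)^w(1,w)$ are independent, so the extreme rays of
$K$ are the rays with three non-zero coordinates $i<j<k$. Such a ray exists
exactly if $j-i$ and $k-j$ are odd, and then $(x_i,x_j,x_k)$ is proportional
to $(k-j,\,k-i,\,j-i)$. Write $v_w=(s_w,t_w)$. The function $\sum s_wx_w$ is
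positive on all extreme rays. Hence $\{x\in K:\sum s_wx_w=1\}$ is a polytope
with the vertex--facet incidences of $C_d(d+3)^\Delta$, and $\sum t_wx_w$
takes the required values on it.
\end{proof}

\section{Finding realizations}

\begin{proposition}\label{prop:real}
The orders $R_1,\dots,R_4$ are realizable, and so is the following Hamilton
order $R_5$ of $C_5(8)^\Delta$:
\begin{gather*}
014,\ 145,\ 345,\ 034,\ 234,\ 347,\ 147,\ 127,\ 167,\ 367,\\
567,\ 456,\ 256,\ 056,\ 016,\ 036,\ 236,\ 123,\ 125,\ 012.
\end{gather*}
In particular, $M(4,7)=14$ and $M(5,8)=20$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cone} with $v_2=v_3=0$ and
\[
\begin{array}{c|cccccc}
    & v_0 & v_1 & v_4 & v_5 & v_6 & v_7\\ \hline
R_1 & (-7,5)   & (4,-3)  & (20,-16) & (-10,33) & (100,-50)\\
R_2 & (-19,3)  & (10,-1) & (30,-10) & (-10,21) & (390,-32)\\
R_3 & (-5,1)   & (3,1)   & (4,-13)  & (92,27)  & (312,-41)\\
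R_4 & (-3,1)   & (2,1)   & (2,-1)   & (26,12)  & (146,-23)\\
R_5 & (-31,-5) & (16,3)  & (30,-1)  & (-43,-8) & (300,18) & (10000,0)
\end{array}
\]
We list the vectors $u_{ijk}=(s,t)$ along each path as unreduced fractions
$\frac ts$.
\begin{align*}
R_1:\ &\textstyle
 \frac{-1}{1},\frac{-13}{15},\frac{-43}{53},\frac{-16}{20},\frac{-3}{4},
 \frac{-50}{100},\frac{-135}{279},\frac{-43}{89},\frac{-47}{433},
 \frac{-18}{260},\frac{0}{100},\frac{1}{30},\frac{32}{54},\frac{24}{2};\\
R_2:\ &\textstyle
 \frac{-5}{13},\frac{-27}{71},\frac{-10}{30},\frac{-1}{10},\frac{-32}{390},
 \frac{-87}{1113},\frac{-23}{355},\frac{-31}{1871},\frac{-12}{1130},
 \frac{0}{400},\frac{1}{50},\frac{22}{100},\frac{18}{20},\frac{1}{1};\\
R_3:\ &\textstyle
 \frac{-6}{1},\frac{-38}{7},\frac{-13}{4},\frac{-41}{312},\frac{-120}{921},
 \frac{-30}{305},\frac{-42}{2107},\frac{-15}{1304},\frac{0}{500},
 \frac{1}{100},\frac{30}{295},\frac{30}{101},\frac{1}{3},\frac{3}{1};\\
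R_4:\ &\textstyle
 \frac{-2}{3},\frac{-1}{2},\frac{-23}{146},\frac{-66}{429},\frac{-12}{143},
 \frac{-42}{883},\frac{-21}{542},\frac{0}{200},\frac{10}{30},\frac{33}{88},
 \frac{15}{32},\frac{1}{2},\frac{3}{1},\frac{6}{1};\\
R_5:\ &\textstyle
 \frac{-4}{1},\frac{-25}{7},\frac{-10}{17},\frac{-8}{59},\frac{-1}{30},
 \frac{-4}{10120},\frac{3}{30228},\frac{15}{10080},\frac{111}{51816},
 \frac{72}{31200},\\
 &\textstyle
 \frac{28}{10557},\frac{1}{244},\frac{22}{728},\frac{37}{1211},
 \frac{11}{241},\frac{39}{807},\frac{18}{300},\frac{3}{16},\frac{1}{5},
 \frac{1}{1}.
\end{align*}
All denominators are positive, and each sequence is strictly increasing.
\end{proof}

\section{Proving non-realizability}

\subsection{Peaks and valleys}

Let $d$ be even, and fix a label $m$. Call a vertex $p$ a \emph{peak} if
\[
  \sigma_p(m-2)\le0,\qquad \sigma_p(m)\ge0,\qquad \sigma_p(m+2)\le0,
\]
and a \emph{valley} if the three opposite inequalities hold. The next lemma
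takes the place of the Farkas tables in \cite[Sect.~5]{PZ}, from which it was
distilled.

\begin{lemma}\label{lem:peak}
In an order induced by a linear function, no peak lies between two valleys,
and no valley lies between two peaks.
\end{lemma}

\begin{proof}
Let $g$ be the linear function. Let $x_w$ be the slack of facet $w$, so that
$x_w(p)>0$ for $w\in p$ and $x_w(p)=0$ otherwise. The $d$ slacks that vanish
at a vertex $p$ are affine coordinates. Hence
\[
   g=g(p)+\sum_w c_p(w)\,x_w,\qquad\text{with } c_p(w)=0\text{ for }w\in p.
\]
Evaluating at $p^w$ shows that the \emph{reduced cost} $c_p(w)$ has the sign
$\sigma_p(w)$.

Suppose that $p<q<r$, where $q$ is a peak and $p,r$ are valleys. Choose
$0<\lambda<1$ with $g(q)=\lambda g(p)+(1-\lambda)g(r)$, and put
$c=\lambda c_p+(1-\lambda)c_r-c_q$. Then $\sum_w c(w)x_w=0$ on the whole
polytope. So on the three labels of any vertex, $c$ either vanishes or takes
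both signs. Moreover,
\[
   c(m-2)\ge0,\qquad c(m)\le0,\qquad c(m+2)\ge0 .
\]
At least one of these inequalities is strict, since nothing cancels at these
three labels and $q\ne\{m-2,m,m+2\}$, which is not a vertex.

The vertices $\{m-2,m-1,m+2\}$ and $\{m-2,m+1,m+2\}$ give $c(m\pm1)\le0$. The
vertex $\{m-1,m,m+1\}$ then gives $c(m-1)=c(m)=c(m+1)=0$. Now
$\{m-2,m-1,m+2\}$ gives $c(m\pm2)=0$, a contradiction. For a valley between
two peaks, argue with $-c$.
\end{proof}

\subsection{Contradictions from three vertices}

The six orders on $C_6(9)^\Delta$ listed in \cite[Fig.~2]{PZ} are the
following.
\begin{center}\small
\begin{tabular}{ll}
$\NR1$ & 458 258 238 278 478 078 058 038 018 014 012 016 036 034 345\\
       & 234 347 147 127 167 678 367 567 056 456 256 236 123 125 145\\[2pt]
$\NR2$ & 038 238 123 236 234 034 345 347 478 147 014 018 012 016 036\\
       & 367 167 678 567 056 256 456 145 458 058 258 125 127 278 078\\[2pt]
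$\NR3$ & 038 238 236 036 016 056 256 567 367 167 678 078 278 478 147\\
       & 127 123 012 125 258 058 458 456 145 345 347 234 034 014 018\\[2pt]
$\NR4$ & the order $\NR3$ with 078 and 278 exchanged\\[2pt]
$\NR5$ & 038 058 258 125 256 056 456 458 145 345 034 234 347 147 014\\
       & 018 012 016 036 236 367 567 167 678 478 078 278 127 123 238\\[2pt]
$\NR6$ & 018 058 458 258 125 012 127 278 078 038 238 123 234 034 345\\
       & 347 478 147 014 145 456 256 236 036 367 678 567 167 016 056
\end{tabular}
\end{center}

\begin{proposition}\label{prop:nr}
The orders $N_1,N_2,N_3$ and $\NR1,\dots,\NR5$ are not realizable.
\end{proposition}

\begin{proof}
Each row below gives three vertices $p<q<r$, with their signs at the labels
$m-2$, $m$, $m+2$. In each row peaks and valleys alternate, contrary to
Lemma~\ref{lem:peak}.
\[
\begin{array}{l|c|ccc}
\text{order} & \text{labels} & p & q & r\\ \hline
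N_1        & 4,6,1 & 014\ (0,+,0) & 236\ (+,0,+) & 145\ (0,+,0)\\
N_2,\ N_3  & 3,5,0 & 036\ (0,+,0) & 345\ (0,0,+) & 125\ (-,0,-)\\
\NR1       & 5,7,0 & 058\ (0,-,0) & 345\ (0,+,-) & 056\ (0,-,0)\\
\NR2       & 2,4,6 & 236\ (0,+,0) & 012\ (0,-,+) & 256\ (0,+,0)\\
\NR3,\ \NR4& 4,6,8 & 478\ (0,-,0) & 458\ (0,+,0) & 014\ (0,-,+)\\
\NR5       & 4,6,8 & 458\ (0,-,0) & 016\ (-,0,-) & 478\ (0,-,0)
\end{array}
\]
\end{proof}

\begin{proposition}\label{prop:six}
The order $\NR6$ is not HK. In particular, it is not realizable.
\end{proposition}

\begin{proof}
The labels $\{0,2,3,5,7,8\}$ define a three-dimensional face, a prism. Its
vertices appear in the order
\[
  058<258<278<078<038<238 .
\]
Three disjoint paths from $058$ to $238$ would have to start with the edges to
$258$, $078$ and $038$. But the only edge out of $078$ in this face leads to
$038$.
\end{proof}

Propositions~\ref{prop:enum}, \ref{prop:real} and~\ref{prop:nr} give the
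classification for $d=4$, and Proposition~\ref{prop:real} gives the path for
$d=5$. If $M(6,9)=30$, then some linear function induces a Hamilton HK AOF of
$C_6(9)^\Delta$. By Propositions~\ref{prop:nr} and~\ref{prop:six}, it is not
equivalent to any of the six listed orders. This is the statement for $d=6$.

\begin{remark}
The minimality of $d=4$, $n=7$ follows from known results. Every HK AOF of a
$3$-polytope is realizable (Mihalisin and Klee \cite{MK}), and polygons and
simplices are trivial. A simple $4$-polytope with six facets is
combinatorially a product of two simplices. By \cite{FGT}, each of its HK AOFs
comes from an arrangement of six pseudolines, and is realizable if that
arrangement is stretchable. Together with the line at infinity there are seven
pseudolines, and all arrangements of at most eight are stretchable \cite{GP}.
\end{remark}

\section{Some problems}

Two questions remain for $d=6$.
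\begin{itemize}
\item How many classes of Hamilton HK AOFs does $C_6(9)^\Delta$ have?
  Proposition~\ref{prop:six} leaves open whether the sixth entry is
  superfluous or stands in place of a different order. In the second case that
  order would have to be excluded as well.
\item Is there a proof of $M(6,9)<30$ without a computer? We do not know how
  to shorten the analogue of Table~\ref{tab:words} to a size that can be
  checked by hand.
\end{itemize}

\end{document}
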